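# Infinitely many arithmetic fake compact symmetric spaces of higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed locally symmetric manifold of noncompact type is *fake* if its Betti numbers are those of the compact dual. In the hermitian case, the classification of such manifolds by Prasad and Yeung rests on the fact that the Euler characteristic fixes the volume. We show that when the Euler characteristic vanishes, finiteness itself fails, even in higher rank: there is an infinite tower of irreducible arithmetic fakes of $S^3\times S^3$ whose injectivity radii tend to infinity. We also construct a fake $\mathrm{SU}(3)$, and show that under the generalized Riemann hypothesis it is the base of such a tower. The proofs use 2-adic Galois representations, ramification theory and Weil's explicit formula.

*Keywords:* arithmetic lattices, cohomology, Galois representations, discriminant bounds.

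*2020 Mathematics subject classification:* Primary 11F75, 22E40; Secondary 11F80.

## 1. Introduction

**1.1.** Let $\mathscr G$ be a connected semi-simple real Lie group of adjoint type without compact factors. Write $X$ for its symmetric space and $X_u$ for the simply connected compact dual of $X$. For every cocompact discrete subgroup $\Pi$ of $\mathscr G$, the invariant differential forms on $X$ give an injection
$$H^*(X_u,\mathbb C)\longrightarrow H^*(X/\Pi,\mathbb C).\tag{1}$$

**1.2.** Extending the terminology of [PY3] beyond the hermitian case, we call $X/\Pi$ a *fake* $X_u$ if $\Pi$ is torsion-free and (1) is bijective. We call it *irreducible*, or *arithmetic*, if $\Pi$ is.

**1.3.** The first fake projective plane is due to Mumford [Mu]. The fake projective planes were classified by Prasad and Yeung [PY1] and Cartwright and Steger [CS]. Prasad and Yeung found further hermitian examples in [PY2], and proved in [PY3] that an irreducible arithmetic hermitian fake has type $A_n$ with $n\leqslant4$.

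All this work starts from the Gauss–Bonnet formula. If $\chi(X_u)\ne0$, all fakes of $X_u$ have the same volume, so only finitely many are irreducible and arithmetic (see [BP]).

If $\chi(X_u)=0$, there is no such constraint. In rank one, Calegari and Dunfield [CD] gave an infinite tower of fakes of $S^3$. Their proof assumed the generalized Riemann hypothesis (GRH) and a conjecture on Galois representations. Boston and Ellenberg [BE] removed both assumptions using the theory of pro-$p$ groups. We know of no earlier infinite family of irreducible fakes of rank at least two. In higher rank the first Betti number vanishes for general reasons, and the difficulty lies in the higher cohomology.

**1.4.** We prove the following three theorems.

**Theorem 1.** *There are infinitely many irreducible arithmetic fakes of $S^3\times S^3$. More precisely, there is a tower of finite coverings of closed irreducible manifolds, locally isometric to $\mathbf H^3\times\mathbf H^3$, whose injectivity radii tend to infinity and which all have Betti numbers $1,0,0,2,0,0,1$.*

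Thus the Betti numbers of a closed irreducible locally symmetric manifold of higher rank do not bound its volume, or even its injectivity radius. For a simple Lie group we obtain the following.

**Theorem 2.** *There is an arithmetic fake $\mathrm{SU}(3)$. It is a closed $8$-manifold locally isometric to $\mathrm{SL}_3(\mathbb C)/\mathrm{SU}(3)$.*

**Theorem 3.** *Assume GRH for Dedekind zeta functions. Then the manifold of Theorem 2 has a tower of finite coverings, all fakes of $\mathrm{SU}(3)$, whose injectivity radii tend to infinity.*

Theorems 1 and 2 do not use GRH. It enters Theorem 3 only in 6.4, and we have not been able to remove it there. Theorems 1 and 3 use the main theorem of the recent preprint [AHTW], stated in 2.2.

**1.5.** We now construct the manifolds and fix notation for the rest of the paper. There are two cases:

$$\text{(I)}\quad n=2,\ \ k=\mathbb Q(\sqrt{-3},\sqrt5),\ \ d=2;\qquad\qquad\text{(II)}\quad n=3,\ \ k=\mathbb Q(\sqrt{-7}),\ \ d=1.$$

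The field $k$ is CM of degree $2d$, with absolute discriminant $225$ or $7$ respectively. Minkowski's bound shows that its class number is $1$. The prime $2$ is the product of two complex conjugate primes $\mathfrak p,\mathfrak q$ of $k$, each unramified of degree $d$.

Let $\mathscr D$ be the central division algebra of degree $n$ over $k$ with invariants $1/n$ at $\mathfrak p$, $-1/n$ at $\mathfrak q$, and $0$ elsewhere. In case (II) this is also the algebra underlying Mumford's plane. Put $G=\mathrm{PGL}_1(\mathscr D)$. Then
$$\mathscr G=G(k\otimes\mathbb R)=\mathrm{PGL}_n(\mathbb C)^d,\qquad X_u=\mathrm{SU}(n)^d.$$

A maximal order of $\mathscr D$ determines a hyperspecial subgroup $K_v$ of $G(k_v)$ for each finite $v\nmid2$. The groups $G(k_\mathfrak p)$ and $G(k_\mathfrak q)$ are compact. Hence
$$\Gamma=\{g\in G(k): g\in K_v\text{ for all finite }v\nmid 2\}$$
is an irreducible cocompact arithmetic lattice in $\mathscr G$.

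Let $\mathfrak P$ be the maximal ideal of the maximal order of $\mathscr D_\mathfrak p$. For $j\geqslant1$, let $U_j$ be the image of $1+\mathfrak P^j$ in $G(k_\mathfrak p)$, and put $\Gamma_j=\Gamma\cap U_j$. These are nested normal subgroups of finite index in $\Gamma$, with trivial intersection. For each $R$, only finitely many conjugacy classes of $\Gamma$ move some point of $X$ a distance at most $R$. So $\Gamma_j$ is torsion-free for large $j$, and the injectivity radius of $X/\Gamma_j$ tends to infinity.

It therefore suffices to prove that (1) is bijective for the groups $\Gamma_j$. An extra cohomology class would give a 2-adic Galois representation that is triangular at $\mathfrak q$. Discriminant bounds force its semi-simplified reduction to be trivial, whatever the level at $\mathfrak p$. The decomposition group at $\mathfrak q$ then has the same image as the whole Galois group, which contradicts cuspidality.

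This plan is adapted from [CD], where the prime is $3$ and the field is $\mathbb Q(\sqrt{-2})$. The use of discriminants to exclude mod $2$ representations goes back to Tate [Ta]; see [Mo], [MT] and [Şe] for extensions. Theorem 2 is proved separately, by the positivity method of Mestre [Me], Fermigier [Fe] and Miller [Mi].

## 2. Preliminaries

**2.1.** We first pass from cohomology to cusp forms.

**Lemma 1.** *Suppose that (1) is not surjective for $\Pi=\Gamma_j$. Then $\mathrm{GL}_n(\mathbb A_k)$ has a cuspidal automorphic representation $\tau$ with trivial central character such that:*

*(a) at each infinite place its parameter is $\bigoplus_{i=1}^n(z/\bar z)^{(n+1)/2-i}$, so $\tau$ is regular algebraic of weight zero;*

*(b) $\tau_v$ is unramified for all finite $v\nmid2$;*

*(c) $\tau_\mathfrak q$ is the Steinberg representation;*

*(d) $\tau_\mathfrak p$ is square-integrable, and its parameter is tamely ramified if $j=1$.*

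*Proof.* Put $K=U_j\times G(k_\mathfrak q)\times\prod_{v\nmid2}K_v$. Then $X/\Gamma_j$ is a component of $G(k)\backslash(X\times G(\mathbb A_{k,f}))/K$. Matsushima's formula [BW, Ch. VII] expresses the cohomology of this space in terms of automorphic representations $\sigma$ of $G$ with $K$-fixed vectors. Those with $\sigma_\infty$ trivial contribute exactly the invariant forms on the components. So some $\sigma$ has $\sigma_\infty$ nontrivial and cohomological. It is not a character, since $\mathscr G$ is connected and semi-simple.

The Jacquet–Langlands correspondence [Ba] transfers $\sigma$ to a representation $\tau$ in the discrete spectrum of $\mathrm{GL}_n$, with $\tau_v\cong\sigma_v$ for $v\nmid2$. Since $n$ is prime and $\tau$ is not a character, $\tau$ is cuspidal [MW]. This gives (b), and (a) is the known form of a cuspidal cohomological representation at a complex place [Cl].

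At $v\mid 2$ the representation $\tau_v$ is generic and unitary, and it transfers to the division algebra. It is therefore square-integrable and corresponds to $\sigma_v$ under the local correspondence. As $\sigma_\mathfrak q$ is trivial, (c) follows. If $j=1$, then $\sigma_\mathfrak p$ has depth zero, and (d) follows from preservation of depth [ABPS]. ∎

**2.2.** Fix an isomorphism $\overline{\mathbb Q}_2\cong\mathbb C$. Let $\mathrm{Gal}_k$ be the absolute Galois group of $k$, $\mathrm{Gal}_v$ a decomposition group at $v$, and $\varepsilon$ the 2-adic cyclotomic character, of Hodge–Tate weight $-1$. Write $\mathrm{rec}_v$ for the Langlands parameter of $\tau_v\otimes|\det|^{(1-n)/2}$.

We use the following results, valid over any CM field. To a representation $\tau$ as in Lemma 1 is attached a continuous semi-simple representation $\rho:\mathrm{Gal}_k\to\mathrm{GL}_n(\overline{\mathbb Q}_2)$ with these properties.

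- For $v\nmid2$, $\rho$ is unramified at $v$, and Frobenius has the same eigenvalues on $\rho$ as on $\mathrm{rec}_v$ ([HLTT]; see also [Sc]).
- For $v\mid2$, $\rho|_{\mathrm{Gal}_v}$ is potentially semi-stable, with Hodge–Tate weights $0,1,\dots,n-1$ at every embedding of $k_v$. Its Weil–Deligne representation and $\mathrm{rec}_v$ have isomorphic semi-simplifications as representations of the Weil group [AHTW].

The second statement has no hypothesis on the residual representation, which is essential here.

**Lemma 2.** *The restriction of $\rho$ to $\mathrm{Gal}_\mathfrak q$ is triangular, with diagonal characters $1,\varepsilon^{-1},\dots,\varepsilon^{1-n}$.*

*Proof.* Put $q=2^d$. By Lemma 1(c), inertia acts trivially on the Weil–Deligne representation, so the restriction is semi-stable. Let $D$ be its filtered $(\varphi,N)$-module. The linear operator $\varphi^d$ has eigenvalues $1,q,\dots,q^{n-1}$.

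Let $D_t$ be the sum of the first $t$ eigenspaces. It is free of rank $t$ over $k_\mathfrak q\otimes\overline{\mathbb Q}_2$ and stable under $\varphi$. It is also stable under $N$, which divides eigenvalues by $q$.

Averaged over the embeddings of $k_\mathfrak q$, the Newton number of $D_t$ is $0+1+\dots+(t-1)$. At each embedding its Hodge weights are $t$ distinct nonnegative integers. Weak admissibility of $D$ forces them to be $0,\dots,t-1$. Thus $D_t$ is weakly admissible and defines a subrepresentation. On $D_{t+1}/D_t$ all weights equal $t$ and $\varphi^d=q^t$, so the corresponding character is $\varepsilon^{-t}$. ∎

**2.3.** The next lemma is the property of $k$ that turns local information into global information. Fields of this kind are studied in [JS] under the name *2-birational*.

**Lemma 3.** *The prime $\mathfrak q$ does not split in any quadratic extension of $k$ unramified outside $2$.*

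*Proof.* Since the class number is $1$, such an extension is $k(\sqrt u)$ with $u$ a unit of $\mathcal O_k[1/2]$. By Dirichlet's theorem, these units modulo squares form an $\mathbb F_2$-space of dimension $d+2$. So it suffices to find $d+2$ of them that are independent modulo squares in $k_\mathfrak q$. By complex conjugation, we may check this at either prime above $2$.

In case (II), a root of $x^2-x+2$ is such a unit, and one root in $\mathbb Z_2$ is congruent to $3$ modulo $8$. The classes of $2,-1,3$ are independent in $\mathbb Q_2^\times/\mathbb Q_2^{\times2}$.

In case (I), write $k=\mathbb Q(\omega,\phi)$ with $\omega^2+\omega+1=0$ and $\phi^2=\phi+1$. Then $(\phi+\omega)(\phi+\omega^2)=2$. By Hensel's lemma, $k$ embeds in $\mathbb Q_2(\omega)$ with $\phi\equiv7+5\omega\pmod 8$. Under this embedding,
$$-1\equiv1+2,\qquad \omega\phi\equiv1+2(1+\omega)\pmod4,\qquad\quad\omega\phi(\phi+\omega)\equiv1+4\omega\pmod8.$$
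A square congruent to $1$ modulo $2$ has the form $1+4(x+x^2)$, and $x+x^2\in\mathbb F_2$ for $x\in\mathbb F_4$. Hence these three units, together with $2$, are independent modulo squares. ∎

**2.4.** Call a continuous semi-simple representation of $\mathrm{Gal}_k$ over $\overline{\mathbb F}_2$ *$\mathfrak q$-unipotent* if it is unramified outside $2$ and the image of $\mathrm{Gal}_\mathfrak q$ is a $2$-group. No condition is imposed at $\mathfrak p$.

**Proposition 1.** *If every $\mathfrak q$-unipotent representation of dimension $n$ is trivial, then (1) is bijective for every $\Gamma_j$.*

*Proof.* Suppose not, and take $\tau$ and $\rho$ as above. Since $\varepsilon\equiv1\pmod 2$, Lemma 2 shows that the semi-simplified reduction of $\rho$ is $\mathfrak q$-unipotent, hence trivial. The image $H$ of $\rho\oplus\varepsilon$ is therefore a pro-$2$ group.

Every proper closed subgroup of $H$ lies in an open subgroup of index $2$. So Lemma 3 implies that $\mathrm{Gal}_\mathfrak q$ maps onto $H$. By Lemma 2, $\rho(g)$ then has eigenvalues $1,\varepsilon(g)^{-1},\dots,\varepsilon(g)^{1-n}$ for *every* $g\in\mathrm{Gal}_k$.

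It follows that for $v\nmid 2$ the unramified representation $\tau_v$ has the Satake parameter of the trivial representation, and so is trivial. This is impossible, because the local components of a cuspidal representation are generic. ∎

## 3. Discriminant bounds

**3.1.** Let
$$\Lambda(s)=N^{s/2}\prod_i\Gamma_{\mathbb C}(s+a_i)\,L(s),\qquad \Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s),$$
be either the completed zeta function of a totally complex field or the completed Rankin–Selberg $L$-function of $\tau\times\tau^\vee$. Its only poles are simple poles at $0$ and $1$. Write
$$-L'(s)/L(s)=\sum_v\sum_{t\geqslant1}c_{v,t}\,(\log q_v)\,q_v^{-ts},$$
where $q_v$ is the norm of $v$.

Let $f$ be $1/\cosh x$ or a Gaussian $e^{-x^2/c^2}$. Apply Weil's explicit formula to $f(x)/\cosh(x/2)$. As $f$ has positive Fourier transform, the zeros make a nonnegative contribution. This gives the unconditional inequality ([Po], [Me], [Mi])
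$$\log N\ \geqslant\ \sum_iJ(a_i)-4\int_0^\infty f(x)\,dx+4\sum_{v,t}c_{v,t}\frac{\log q_v}{1+q_v^t}\,f(t\log q_v),\tag{2}$$
where, with $\psi$ the digamma function,
$$J(a)=2\log\pi-2\psi\Big(\frac{1+a}2\Big)-2\int_0^\infty\frac{(1-f(x))e^{-ax}}{\sinh x}\,dx.$$

**3.2.** For a totally complex field $M$ of degree $m$ and absolute discriminant $D_M$, put $\lambda(M)=\frac1m\log D_M$. Let $\gamma$ denote Euler's constant, and set
$$B(m)=3.108-7.1\,m^{-2/3},\qquad f_m(x)=\exp\big(-9x^2/(16m^{2/3})\big).$$

**Proposition 2.** *With $v$ running over the finite places of $M$,*
$$\lambda(M)\ \geqslant\ B(m)+\frac4m\sum_{v,t}\frac{\log q_v}{1+q_v^t}\,f_m(t\log q_v).\tag{3}$$
*Under GRH, $\lambda(M)>3.55$ whenever $m\geqslant120960$.*

*Proof.* Use (2) with $f=e^{-x^2/c^2}$. We have $1-f\leqslant x^2/c^2$ and $\int_0^\infty x^2dx/\sinh x=7\zeta(3)/2$. Apart from the sum over $v$, the resulting lower bound for $\lambda(M)$ is
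$$\gamma+\log4\pi-\frac{7\zeta(3)}{2c^2}-\frac{2\sqrt\pi\,c}{m}.$$
Taking $c=\frac43m^{1/3}$ gives (3).

Under GRH the explicit formula may be applied to $f$ itself [Po]. This gives
$$\begin{aligned}\lambda(M)&\geqslant\gamma+\log8\pi-\int_0^\infty\frac{1-f(x)}{2\sinh(x/2)}dx-\frac4m\int_0^\infty f(x)\cosh\frac x2\,dx\\&\geqslant\gamma+\log8\pi-\frac{14\zeta(3)}{c^2}-\frac{2\sqrt\pi\,c\,e^{c^2/16}}m.\end{aligned}$$
For $c=9$ and $m\geqslant120960$, the last expression exceeds $3.8013-0.2078-0.0417>3.55$. ∎

The function $B$ is increasing. We shall use the following values.

| $m$ | 12 | 20 | 24 | 40 | 72 | 120 | 144 | 240 | 336 | 2016 |
|---|---|---|---|---|---|---|---|---|---|---|
| $B(m)>$ | 1.75 | 2.14 | 2.25 | 2.50 | 2.69 | 2.81 | 2.84 | 2.92 | 2.96 | 3.06 |

**3.3.** Let $M/k$ be a finite Galois extension unramified outside $2$. For $v\mid2$, let $\delta_v$ be the valuation of its different at a prime above $v$, normalized so that $2$ has valuation $1$. Then
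$$\lambda(M)=\lambda(k)+\tfrac12(\delta_\mathfrak p+\delta_\mathfrak q)\log2,\tag{4}$$
where $\lambda(k)=\frac12\log15$ in case (I) and $\lambda(k)=\frac12\log7$ in case (II).

Let $P$ be the wild inertia group at $v$, $w$ its order, and $e$ its index in the inertia group. If $w=1$, then $\delta_v=1-1/e$.

**Lemma 4.** *If $P$ is elementary abelian, then*
$$\delta_v\leqslant3-\frac2w-\frac1{2e}.$$
*If, in addition, no nontrivial element of $P$ is central in the inertia group, then $\delta_v\leqslant3-2/w-1/e$.*

*Proof.* Let $E/k_v$ be the local extension and put $F=E^P$. The different of $F/k_v$ has valuation $1-1/e$. The extension $E/F$ corresponds by Kummer theory to a subgroup $A$ of $F^\times/F^{\times2}$ dual to $P$.

The discriminant exponent of $F(\sqrt a)/F$ is $2e+1$ if $a$ has odd valuation, and at most $2e$ otherwise. At most half the elements of $A$ have odd valuation. The conductor–discriminant formula therefore bounds the valuation of the different of $E/F$ by
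$$\frac{2e(w-1)+w/2}{ew}.$$
This proves the first bound.

The parity of the valuation is a character of $A$ invariant under inertia, that is, an element of $P$ central in the inertia group. Under the additional hypothesis it is trivial, and the term $w/2$ drops out. ∎

## 4. $G$ of type $A_1$

**4.1.** Theorem 1 follows from Proposition 1 and the next proposition in case (I). We include case (II) for use in §6.

**Proposition 3.** *For both fields $k$, every $\mathfrak q$-unipotent representation of dimension $1$ or $2$ is trivial.*

The proof occupies the rest of this section. A $\mathfrak q$-unipotent character has odd order. It is therefore trivial at $\mathfrak q$ and tame at $\mathfrak p$, so it factors through the ray class group modulo $\mathfrak p$. This group is trivial, because the class number is $1$ and the roots of unity of $k$ generate $(\mathcal O_k/\mathfrak p)^\times$. In particular, every $\mathfrak q$-unipotent representation has trivial determinant.

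It remains to exclude an irreducible image $\Delta\subset\mathrm{SL}_2(\overline{\mathbb F}_2)$. By Dickson's classification [Di], $\Delta$ is dihedral of order $2t$ with $t\geqslant3$ odd, or is isomorphic to $\mathrm{SL}_2(\mathbb F_{2^s})$ with $s\geqslant2$. Let $M$ be the field cut out by the representation. Its degree is $m=2d\,|\Delta|$.

**4.2.** All $2$-subgroups of $\Delta$ are elementary abelian. At $\mathfrak q$ we have $e=1$. By local class field theory, the inertia group there is a quotient of the units of $k_\mathfrak q$ modulo squares, so $w\leqslant2^{d+1}$. Lemma 4 gives $\delta_\mathfrak q\leqslant5/2-2/w$.

At $\mathfrak p$, either $\delta_\mathfrak p<1$ or $P\ne1$. In the latter case the decomposition group preserves the unique line fixed by $P$. It is thus triangular, with diagonal characters $\theta,\theta^{-1}$ of odd order. The order of $\theta$ on inertia is $e$, and it divides $2^d-1$. There are two possibilities.

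- If $e=1$, then $\delta_\mathfrak p\leqslant5/2-2/w$.
- If $e=3$, which requires case (I), then inertia acts on $P$ through the nontrivial scalar character $\theta^2$. Hence $w\geqslant4$ and $\delta_\mathfrak p\leqslant8/3-2/w$.

Using (4), we obtain the following table. Each row contradicts (3).

| Case | $\Delta$ | $m\geqslant$ | $\delta_\mathfrak p+\delta_\mathfrak q\leqslant$ | $\lambda(M)<$ |
|---|---|---|---|---|
| (I) | $\mathrm{SL}_2(\mathbb F_{2^s})$, $s\geqslant3$ | 2016 | $8/3+9/4$ | 3.059 |
| (I) | $\mathrm{SL}_2(\mathbb F_4)$ | 240 | $13/6+2$ | 2.80 |
| (I) | dihedral, $t\geqslant5$ | 40 | $3/2+3/2$ | 2.40 |
| (II) | $\mathrm{SL}_2(\mathbb F_{2^s})$, $s\geqslant2$ | 120 | $5/2+2$ | 2.54 |
| (II) | dihedral, $t\geqslant5$ | 20 | $3/2+3/2$ | 2.02 |

**4.3.** Only $\Delta=S_3$ is left, with $m=24$ in case (I) and $m=12$ in case (II).

If at most one of $\mathfrak p,\mathfrak q$ is wildly ramified, then $\delta_\mathfrak p+\delta_\mathfrak q\leqslant3/2+2/3$. This gives $\lambda(M)<2.11$ in case (I) and $\lambda(M)<1.73$ in case (II), contrary to (3).

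If both are wildly ramified, both decomposition groups have order $2$, since a subgroup of order $2$ in $S_3$ is its own normalizer. So $M$ has six primes of norm $2^d$. Their terms with $t=1$ in (3) add up to more than $0.24$ in case (I) and more than $0.43$ in case (II). Hence $\lambda(M)>2.49$ and $\lambda(M)>2.18$ respectively. But $\delta_\mathfrak p+\delta_\mathfrak q\leqslant3$ gives $\lambda(M)<2.40$ and $\lambda(M)<2.02$.

This proves Proposition 3 and Theorem 1. ∎

## 5. $G$ of type $A_2$: the first level

**5.1.** From now on we are in case (II). We prove Theorem 2 by showing that $X/\Gamma_1$ is fake.

As $U_1$ is a pro-$2$ group, any torsion in $\Gamma_1$ would give an element of order $2$. Such an element is represented by some $x\in\mathscr D\setminus k$ with $x^2\in k$. A division algebra of degree $3$ contains no quadratic extension of its center, so $\Gamma_1$ is torsion-free.

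**5.2.** Suppose that (1) is not surjective for $\Gamma_1$, and take $\tau$ as in Lemma 1. We apply (2) to $\tau\times\tau^\vee$.

By Lemma 1(a), the numbers $a_i$ are $0,1,2$, with multiplicities $3,4,2$. At $\mathfrak q$ the conductor exponent is $6$ and the local factor is $\prod_{i=0}^2(1-2^{-s-i})^{-1}$. Thus $c_{\mathfrak q,t}=1+2^{-t}+4^{-t}$.

If $\tau_\mathfrak p$ is a twist of the Steinberg representation, the same holds at $\mathfrak p$. Otherwise its parameter is irreducible and tame, so it restricts to three distinct characters of inertia. The conductor exponent is then $9-3=6$, and the local factor is $(1-2^{-3s})^{-1}$.

At the other places $c_{v,t}$ is the squared absolute value of a power sum of Satake parameters. Hence all $c_{v,t}$ are nonnegative, and $N=7^9\cdot2^{12}$.

**5.3.** Take $f(x)=1/\cosh x$, so that $4\int_0^\infty f=2\pi$. The substitution $u=e^{-x}$ gives
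$$\int_0^\infty\frac{(1-f(x))e^{-ax}}{\sinh x}\,dx=2\int_0^1u^a\Big(\frac1{1+u}-\frac u{1+u^2}\Big)du.$$
For $a=0,1,2$ this equals $\log2$, $\pi/2-2\log2$ and $3\log2-2$ respectively. Therefore
$$3J(0)+4J(1)+2J(2)=18(\gamma+\log2\pi)-4\pi.$$

In the sum over places, keep only the terms $t=1,2$ at $\mathfrak q$. Since $f(\log2)=4/5$ and $f(\log4)=8/17$, inequality (2) becomes
$$9\log7+12\log2\ \geqslant\ 18(\gamma+\log2\pi)-6\pi+\Big(\frac{28}{15}+\frac{42}{85}\Big)\log2.$$
The left side is less than $25.84$ and the right side is greater than $26.25$. This contradiction proves Theorem 2. ∎

## 6. $G$ of type $A_2$: the whole tower

**6.1.** In dimension $3$ the wild inertia group need not be abelian, and Lemma 4 must be supplemented.

**Lemma 5.** *Let $E/\mathbb Q_2$ be a finite Galois extension whose group embeds in $\mathrm{GL}_3(\overline{\mathbb F}_2)$. Let $P$ be its wild inertia group and $\delta$ the valuation of its different. Then:*

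*(a) $\delta\leqslant15/4$;*

*(b) $\delta\leqslant29/8$ if $\mathrm{Gal}(E/\mathbb Q_2)$ is a $2$-group;*

*(c) $\delta\leqslant11/4$ if $|P|\leqslant4$, and $\delta\leqslant3$ if $P$ is nonabelian of order $8$.*

*Proof.* The normal $2$-subgroup $P$ acts trivially on each composition factor of the representation. If there are at most two factors, $P$ is elementary abelian and Lemma 4 suffices.

So assume that the representation is triangular. Its diagonal characters have odd order and are therefore unramified. Thus $P$ is the whole inertia group. Let $Z$ be its intersection with the center of the upper unipotent group. Then $Z$ is central in $P$, and both $Z$ and $P/Z$ are elementary abelian.

Let $F$ be the completion of the maximal unramified extension of $\mathbb Q_2$, and replace $E$ by $EF$. Write $P^{(s)}$ for the ramification group of upper index $s-1$. Then
$$\delta=\int_0^\infty\Big(1-\frac1{|P^{(s)}|}\Big)ds\tag{5}$$
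(see [Se] for the ramification theory used here). Say that a Galois extension of $F$ has *slope* at most $s$ if its ramification groups of upper index greater than $s-1$ are trivial. This property passes to composita. An irreducible complex representation cuts out a field whose slope is its Artin conductor divided by its dimension.

Let $\Omega$ be the compositum of all quadratic extensions of $F$. It has slope at most $3$. Put $V=\mathrm{Gal}(\Omega/F)$. Quadratic extensions of $\Omega$ that are Galois over $F$ correspond to nonzero elements of $H^1(\Omega,\mathbb F_2)^V$. By the inflation–restriction sequence, this group embeds in
$$H^2(V,\mathbb F_2)=\mathrm{Sym}^2(F^\times/F^{\times2}).$$

Choose a basis of $F^\times/F^{\times2}$ consisting of $2$ and units, one of them $-1$. Let $a,b$ be basis elements. Norm maps over $F$ are surjective, so $b$ is the norm of some $\beta\in F(\sqrt a)$. The normal closure of $F(\sqrt a,\sqrt\beta)$ is dihedral of degree $8$ if $a\ne b$, and cyclic of degree $4$ if $a=b$. In both cases $\Omega(\sqrt\beta)$ has class $[a][b]$.

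This normal closure is cut out by the two-dimensional representation induced from the quadratic character of $F(\sqrt a)$ attached to $\beta$. Its conductor is the sum of the discriminant exponents of the two quadratic steps. The exponents recalled in Lemma 4 bound it by

- $2+5$ if $a$ and $b$ are units;
- $3+4$ if $a=2$ and $b$ is a unit, since $\beta$ is then a unit;
- $3+5$ if $a=b=2$.

For $a\ne b$ the representation is irreducible. For $a=b$ it is a sum of two characters with the same conductor, which is an integer. Consequently the class $[2]^2$ has slope at most $4$, every other monomial has slope at most $7/2$, and $[-1]^2$ has slope at most $3$.

The group $\mathrm{Gal}(E\Omega/\Omega)$ embeds in $Z$. Its character group is therefore identified with a subspace $\Xi$ of $\mathrm{Sym}^2A$, where $A$ is the Kummer group of $E^Z/F$. For $s>3$, the ramification group of $E\Omega/F$ of upper index $s-1$ lies in $\mathrm{Gal}(E\Omega/\Omega)$ and maps onto $P^{(s)}$. It is annihilated by all classes in $\Xi$ of slope less than $s$.

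The classes in which $[2]^2$ does not occur form a subspace of index at most $2$. Hence $|P^{(s)}|\leqslant2$ for $s>7/2$, and $P^{(s)}=1$ for $s>4$. By (5), $\delta\leqslant7/2+1/4$, which is (a).

In case (b), $E^Z/F$ is generated by square roots of elements of $\mathbb Q_2$. So $A$ lies in the span of $[2]$ and $[-1]$, and $\Xi$ lies in the span of $[2]^2$, $[2][-1]$ and $[-1]^2$. Thus $|P^{(s)}|\leqslant4$ for $s>3$, and (5) gives $\delta\leqslant3+3/8+1/4$.

For (c), let $\delta'$ be the invariant of the quotient of $P$ by a central subgroup of order $2$. Since $P^{(s)}=1$ for $s>4$, formula (5) gives $\delta\leqslant2+\delta'/2$. By Lemma 4, $\delta'\leqslant3/2$ if $|P|=4$, and $\delta'\leqslant2$ if $P$ is nonabelian of order $8$. The case $|P|\leqslant2$ is covered by Lemma 4. ∎

**6.2.** By Proposition 1, Theorem 3 will follow once we exclude nontrivial $\mathfrak q$-unipotent representations of dimension $3$. By Proposition 3, such a representation is irreducible, and its image $\Delta$ lies in $\mathrm{SL}_3(\overline{\mathbb F}_2)$. The same proposition shows that $\Delta$ has no quotient isomorphic to $\mathbb Z/3$ or to $S_3=\mathrm{SL}_2(\mathbb F_2)$. In particular, $\Delta$ is not monomial.

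We use Hartley's classification ([Ha]; see also [BHR, Tables 8.3–8.6]). The projective image $\overline\Delta$ of a finite irreducible nonmonomial subgroup of $\mathrm{SL}_3(\overline{\mathbb F}_2)$ is either

- conjugate to $\mathrm{PSL}_3(q)$, $\mathrm{PGL}_3(q)$, $\mathrm{PSU}_3(q)$ or $\mathrm{PGU}_3(q)$, with $q$ a power of $2$; or
- isomorphic to the alternating group $\mathfrak A_6$, or to the Frobenius group $3^2\rtimes4$.

The group $\mathrm{PGU}_3(2)$ has a quotient of order $3$. So either $q\geqslant4$, or $\overline\Delta$ is one of
$$3^2\rtimes4,\qquad \mathrm{PSU}_3(2)=3^2\rtimes Q_8,\qquad\mathrm{PSL}_3(2),\qquad\mathfrak A_6.$$

**6.3.** We exclude these four groups without GRH. Let $M$ be the field cut out by $\overline\Delta$. Its degree $m$ is $72$, $144$, $336$ or $720$ respectively. The Sylow $2$-subgroups of $\overline\Delta$ have order $4$ in the first case, and are nonabelian of order $8$ in the others. The bounds of Lemma 5 apply to $M$, because it is a subfield of the field cut out by $\Delta$ and has the same wild inertia groups.

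For $v\mid2$, let $\eta_v$ be $\frac12\delta_v\log2$ minus the contribution to (3) of the primes above $v$. Then (3) and (4) give
$$B(m)\leqslant0.973+\eta_\mathfrak p+\eta_\mathfrak q.\tag{6}$$
By Lemma 5(c), $\eta_v<1.040$ in all cases. If $v$ is at most tamely ramified, then $\eta_v<0.35$.

Suppose that the decomposition group at $v$ is a $2$-group, as it is at $\mathfrak q$. Let $w$ be the ramification index and $h$ the residue degree. The primes above $v$ contribute
$$\frac{2\log2}{w}\sum_{t\geqslant1}\frac{f_m(th\log2)}{1+2^{th}}.$$
Since $f_m\geqslant f_{72}$, the terms with $th\leqslant4$ already give more than $0.9/w$ if $h=1$, and more than $0.3/w$ if $h=2$. With Lemmas 4 and 5, this yields the following bounds.

| $(w,h)$ | $(8,1)$ | $(4,2)$ | $(4,1)$ | $w\leqslant2$ |
|---|---|---|---|---|
| $\delta_v\leqslant$ | $3$ | $11/4$ | $11/4$ | $3/2$ |
| $\eta_v<$ | 0.928 | 0.879 | 0.729 | 0.520 |

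For $\mathrm{PSL}_3(2)$ and $\mathfrak A_6$, the right side of (6) is less than $0.973+1.040+0.928=2.941$, while $B(336)>2.96$.

The other two groups are Frobenius groups whose complements are Sylow $2$-subgroups. In them, the normalizer of a nontrivial $2$-subgroup is a $2$-group. So $\mathfrak p$ is either at most tamely ramified or covered by the table. The right side of (6) is then less than $2.83$ for $m=144$, and less than $2.44$ for $m=72$. Both bounds contradict the values of $B$ in 3.2.

**6.4.** Finally, suppose that $q\geqslant4$. The commutator subgroup of $\Delta$ is then conjugate to $\mathrm{SL}_3(q)$ or $\mathrm{SU}_3(q)$, so $|\Delta|\geqslant|\mathrm{SL}_3(4)|=60480$. The field $M$ cut out by $\Delta$ has degree at least $120960$. By (4) and Lemma 5(a),(b),
$$\lambda(M)\leqslant\frac12\log7+\frac12\Big(\frac{15}4+\frac{29}8\Big)\log2<3.53.$$
Under GRH this contradicts Proposition 2. The proof of Theorem 3 is complete. ∎
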